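\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\pa{\partial}
\def\tr{\operatorname{tr}}
\def\bF{\mathbf F}
\def\bE{\mathbf E}
\def\bA{\mathbf A}
\def\bQ{\mathbf Q}
\def\bs{\mathbf s}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\begin{document}

\begin{center}
{\Large Ground States and Uniqueness of D3-brane Soliton Bubbles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
\begin{quotation}
\noindent
A probe D3-brane in $AdS_5\times S^5$ has half-BPS soliton bubbles of mass
$vg|p+q\tau|$. We extend this formula to all charges and to all positions of
any number of background stacks, without assuming any symmetry. The infimum
of the full Dirac--Born--Infeld energy equals the least mass of a network of
strings with real charges, which can exceed the central-charge bound. We
determine exactly when the infimum is attained, and by which fields. For two
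stacks there are quarter-BPS ground states made of two round bubbles, and
they exist precisely when the three-string junction does. For one stack we
prove a no-hair theorem: every time-independent solution of finite energy
that has no ergoregion, and stays in the hemisphere of $S^5$ centered on the
vacuum, is half-BPS.
\end{quotation}

Schwarz \cite{S1} showed that the action of a probe D3-brane in
$AdS_5\times S^5$ has an $SL(2,\mathbb Z)$ multiplet of solitons with the
masses of the $W$ bosons, monopoles and dyons of ${\cal N}=4$ super
Yang--Mills theory. Each is a bubble on whose surface the brane reaches the
Poincar\'e horizon. His derivation assumes spherical symmetry, a fixed
position on $S^5$, and a single stack of background branes. Bubbles of equal
charge can be superposed, but mutually nonlocal charges, quarter-BPS states
and wall-crossing were left open in \cite{S1,S2}. For two stacks, Gauntlett
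{\it et al.} \cite{GKMTZ} had already given the central-charge bound, the
quarter-BPS equations and the bubble boundary conditions. They did not
determine which charges can occur, or what the energy is when the bound
cannot be reached.

We will answer three questions. What is the least energy in a given charge
sector, at an arbitrary point of the Coulomb branch? For which charges is it
attained? Does the action of \cite{S1} have static solitons that are not BPS?
All of our statements concern the classical probe action. None relies on the
conjecture that it is an exact effective action.

Let $n$ stacks, of $N_a$ branes each, sit at $v_1,\ldots,v_n\in\R^6$, and let
$v_0$ be the position of the probe at spatial infinity. These points are
distinct, and we write $\ell_{ab}=|v_a-v_b|$. For canonically normalized
fields the bosonic action in static gauge is
\begin{equation}\label{action}
S=\int h\left(1-\sqrt{-\det\Big(\eta_{\mu\nu}
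+\frac{\pa_\mu\phi\cdot\pa_\nu\phi}{h}+\frac{F_{\mu\nu}}{\sqrt h}\Big)}\,\right)d^4x+\cdots,
\end{equation}
where
\begin{equation}
\frac1h=\sum_{a=1}^n\frac{N_a}{2\pi^2|\phi-v_a|^4}.
\end{equation}
For one stack at the origin this is the action of \cite{S1}. The dots stand
for the $F\wedge F$ term and the coupling to the magnetic part of the
four-form potential. These only shift the canonical momenta, and they do not
enter the equations for time-independent fields. We denote the shifted
momenta by $D$ and $\Pi_I$, so our $D$ is the $\tilde D$ of \cite{S1}.
Solving the Hamiltonian constraint of \cite{GKMTZ} for the energy density
$\cH$, with the scalar momenta retained, gives
\begin{align}
(\cH+h)^2={}&h^2+h\big(|\Pi|^2+|\nabla\phi|^2+|D|^2+|B|^2\big)+|P|^2
+|D\cdot\nabla\phi|^2+|B\cdot\nabla\phi|^2\nonumber\\
&+\sum_{I<J}|\nabla\phi^I\times\nabla\phi^J|^2
+\frac1h\sum_{I<J<K}\big(\nabla\phi^I\cdot\nabla\phi^J\times\nabla\phi^K\big)^2 ,
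\label{ham}
\end{align}
where $P=D\times B-\Pi_I\nabla\phi^I$ and $\cH+h\ge0$. The energy is
$M=\int\cH\,d^3x$. We combine the two field strengths into the duality
doublet $\bF=(D,B)$.

By a {\em configuration} we mean the following data. The bubbles are disjoint
nonempty compact sets $K_1,\ldots,K_n\subset\R^3$ with smooth boundaries. Each
may have several components, of any topology. Their common exterior $\Omega$
is connected, so that we are describing a single brane. The fields $\phi$,
$\nabla\phi$ and $\bF$ are continuous on $\overline\Omega$, the momentum $\Pi$
is arbitrary, and
\begin{equation}\label{bc}
\nabla\cdot\bF=0,\qquad \phi|_{\pa K_a}=v_a,\qquad
\phi-v_0=O(r^{-1}),\qquad \nabla\phi,\ \bF=O(r^{-2}).
\end{equation}
We also require $h(\phi)>0$ almost everywhere in $\Omega$. Let $\bQ_a\in\R^2$
be the flux of $\bF$ that leaves $\Omega$ through $\pa K_a$, and $\bQ_0$ the
flux at infinity, so that $\sum_{a=0}^n\bQ_a=0$. A charge $(p,q)$ corresponds
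to a flux of length $g|p+q\tau|$. The form of $h$ will play no role until we
come to the no-hair theorem. Stacks on which the brane does not end can
therefore be included in $h$ and omitted from the list $v_1,\ldots,v_n$.

We begin with a pointwise bound. Choose orthonormal coordinates
$\phi=(X,Y,Z^m)$, $m=1,\ldots,4$, and put $\omega=\nabla X\times\nabla Y$.
Using
\[
P\cdot\omega=(D\cdot\nabla X)(B\cdot\nabla Y)-(D\cdot\nabla Y)(B\cdot\nabla X)
-\Pi_m\,\omega\cdot\nabla Z^m ,
\]
one can rewrite Eq.~(\ref{ham}) as
\begin{align}
(\cH+h)^2={}&(h+D\cdot\nabla X+B\cdot\nabla Y)^2
+(D\cdot\nabla Y-B\cdot\nabla X)^2+|P-\omega|^2\nonumber\\
&+h\Big(|D-\nabla X|^2+|B-\nabla Y|^2+\Pi_X^2+\Pi_Y^2+\sum_m|\nabla Z^m|^2\Big)\nonumber\\
&+h\sum_m\big(\Pi_m-h^{-1}\omega\cdot\nabla Z^m\big)^2+{\cal R}.\label{squares}
\end{align}
Here ${\cal R}\ge0$ collects the unused squares of Eq.~(\ref{ham}). They are
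$(D\cdot\nabla Z^m)^2$, $(B\cdot\nabla Z^m)^2$, the cross products with at
least one $Z$, and the triple products with at least two. For $Z$ constant and
$\Pi=0$ this identity is in \cite{GKMTZ}. It shows that, for every
$2\times6$ matrix $R$ with orthonormal rows,
\begin{equation}\label{point}
\cH\ \ge\ \bF\cdot R\nabla\phi .
\end{equation}
Where $h>0$, equality holds if and only if $\Pi=0$ and $\nabla\phi=R^T\bF$.

Any $2\times 6$ matrix of operator norm at most one is a convex combination of
matrices with orthonormal rows. To see this, write each of its two singular
values as an average of $+1$ and $-1$. Hence Eq.~(\ref{point}) holds for all
such contractions $R$. If it is an equality for $R$, it is an equality for
each matrix in the combination, and so
\begin{equation}\label{equal}
\Pi=0,\qquad R\nabla\phi=\bF,\qquad |\nabla\phi|=|\bF| .
\end{equation}

The usual bound takes $R$ to be constant. Integrating and optimizing then
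gives the central charge $Z_+=\max_R\sum_a\bQ_a\cdot Rv_a$. A stronger bound
results from letting $R$ vary. Define
\begin{equation}\label{primal}
\cM=\min\Big\{\sum_{a<b}\ell_{ab}|\bs_{ab}|\ :\
\bs_{ab}=-\bs_{ba}\in\R^2,\ \ \sum_b\bs_{ab}=\bQ_a\Big\},
\end{equation}
where the indices run from $0$ to $n$. This is the least mass of a set of
straight strings, with real charges $\bs_{ab}$, that join the branes in pairs.
The right side is a quotient norm on a finite-dimensional space. Since
$\sum_a\bQ_a\cdot f_a=\sum_{a<b}\bs_{ab}\cdot(f_a-f_b)$, duality of norms gives
\begin{equation}\label{dual}
\cM=\max\Big\{\sum_a\bQ_a\cdot f_a\ :\ f_a\in\R^2,\ \ |f_a-f_b|\le\ell_{ab}\Big\}.
\end{equation}

Fix an optimal choice of the $f_a$. Kirszbraun's theorem \cite{K} states that
a 1-Lipschitz map from a subset of one Euclidean space to another has a
1-Lipschitz extension to the whole space. So there is a 1-Lipschitz map
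$f:\R^6\to\R^2$ with $f(v_a)=f_a$. A string of charge $\bs$ from $y$ to $y'$
has mass at least $\bs\cdot(f(y')-f(y))$. Summing over strings shows that
allowing junctions would not lower the minimum in Eq.~(\ref{primal}).

Now put $u=f\circ\phi$. This function is Lipschitz, and wherever it is
differentiable it obeys $|\xi\cdot\nabla u|\le|\xi\cdot\nabla\phi|$ for all
$\xi\in\R^3$. Thus, almost everywhere, $\nabla u=R(x)\nabla\phi$ for some
contraction $R(x)$. Eqs.~(\ref{point}) and (\ref{bc}) then give
\begin{equation}\label{lower}
M\ \ge\ \int_\Omega\bF\cdot\nabla u\,d^3x=\sum_a\bQ_a\cdot f_a=\cM .
\end{equation}

To show that this is sharp, we need some electrostatics. Consider the harmonic
function on $\Omega$ that equals $t_a$ on $\pa K_a$ and tends to $t_0$ at
infinity. Its outward flux through the $a$th boundary and its Dirichlet
integral are
\begin{equation}\label{cap}
\sum_b c_{ab}(t_a-t_b)\qquad{\rm and}\qquad\sum_{a<b}c_{ab}(t_a-t_b)^2 ,
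\end{equation}
where the $c_{ab}=c_{ba}$ are the mutual capacitances. Every other function
with these boundary values has a larger Dirichlet integral. Because $\Omega$
is connected, the maximum principle and Hopf's lemma give $c_{ab}>0$ for all
$a\ne b$.

The appendix proves a converse. Given any positive numbers $c_{ab}$ and any
$\epsilon>0$, there are bubbles with exactly these capacitances, each $K_a$
being a single topological ball. Moreover, they admit a smooth field $\phi$
that meets the requirements for a configuration and satisfies
\begin{equation}\label{trial}
{\rm rank}\,\nabla\phi\le2,\qquad
\int|\nabla\phi|^2\le\sum_{a<b}c_{ab}\ell_{ab}^2+\epsilon .
\end{equation}
As there is one bubble per stack, its flux is $\bQ_a$, and charge quantization
is respected.

For such a field, with $\Pi=0$, the energy is at most the Maxwell energy. Let
$\Sigma_{ij}=\pa_i\phi\cdot\pa_j\phi$ and $\Delta_{ij}=\Sigma_{ij}-D_iD_j-B_iB_j$.
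The triple products in Eq.~(\ref{ham}) vanish, and expanding the other terms
gives
\begin{equation}
\Big(h+\tfrac12|\nabla\phi|^2+\tfrac12|\bF|^2\Big)^2-(\cH+h)^2
=\tfrac12\tr\Delta^2-\tfrac14(\tr\Delta)^2 .
\end{equation}
The matrix $\Delta$ is a difference of two nonnegative matrices of rank at
most two. It has at most two eigenvalues of each sign, so
$(\tr\Delta)^2\le2\tr\Delta^2$. Therefore
$\cH\le\frac12(|\nabla\phi|^2+|\bF|^2)$.

Take an optimal $\bs_{ab}$ in Eq.~(\ref{primal}) and choose
$c_{ab}=(|\bs_{ab}|+\epsilon)/\ell_{ab}$. Let $\bF$ be the gradient of the
harmonic doublet whose boundary values $\mathbf t_a$ solve
$\sum_bc_{ab}(\mathbf t_a-\mathbf t_b)=\bQ_a$. Then
\[
\int|\bF|^2=\sum_{a<b}c_{ab}|\mathbf t_a-\mathbf t_b|^2
=\sum_{a<b}\bs_{ab}\cdot(\mathbf t_a-\mathbf t_b),
\]
and the Cauchy--Schwarz inequality gives
$\int|\bF|^2\le\sum_{a<b}|\bs_{ab}|^2/c_{ab}\le\cM$. Also,
$\int|\nabla\phi|^2\le\cM+O(\epsilon)$ by Eq.~(\ref{trial}). So
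$M\le\cM+O(\epsilon)$, and we have proved the first result.
\begin{quote}\em
{\rm(I)} For all positions $v_a$ and all charges $\bQ_a$, the infimum of the
energy over configurations is exactly $\cM$.
\end{quote}

Next we ask when the infimum is attained. If $M=\cM$, then Eq.~(\ref{equal})
holds almost everywhere with $R=R(x)$. Hence $\Pi=0$, $\nabla u=\bF$ and
$|\nabla u|=|\nabla\phi|$. Since $\bF$ is divergence-free, $u$ is harmonic.
It follows that
\begin{equation}
\sum_{a<b}c_{ab}|f_a-f_b|^2=\int|\nabla u|^2=\int|\nabla\phi|^2
\ \ge\ \sum_{a<b}c_{ab}\ell_{ab}^2 .
\end{equation}
But $|f_a-f_b|\le\ell_{ab}$, and every $c_{ab}$ is positive. So
$|f_a-f_b|=\ell_{ab}$ for all pairs, and $\phi$ is harmonic. The points $v_a$
are therefore congruent to the points $f_a$ of the plane. In other words,
$f_a-f_b=R(v_a-v_b)$ for a {\em constant} matrix $R$ with orthonormal rows,
whose row space contains all the $v_a-v_b$. The harmonic functions $u-f_0$ and
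$R(\phi-v_0)$ have the same boundary values, so they coincide. Thus
\begin{equation}\label{BPS}
\Pi=0,\qquad \nabla^2\phi=0,\qquad \bF=R\nabla\phi ,
\end{equation}
and Eq.~(\ref{cap}) gives
\begin{equation}\label{cone}
\bQ_a=\sum_bc_{ab}\,R(v_a-v_b),\qquad c_{ab}>0 .
\end{equation}

Conversely, suppose that Eq.~(\ref{cone}) holds for such an $R$. The appendix
provides bubbles with these capacitances. Solve Eq.~(\ref{BPS}) outside them.
The resulting fields have the right charges and saturate Eq.~(\ref{point}), so
$M=\sum_a\bQ_a\cdot Rv_a\le\cM$. They minimize the energy, and in particular
they solve the field equations.\footnote{If one stack lies in the convex hull
of the other $v_a$, the harmonic field $\phi$ may pass through it on a set of
zero volume. The fields are smooth there and no flux is lost. By the maximum
principle this cannot happen when the $v_a$ are the vertices of a convex
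polygon.} This gives the second result.
\begin{quote}\em
{\rm(II)} The infimum is attained if and only if $v_0,\ldots,v_n$ lie in a
plane and Eq.~(\ref{cone}) holds for some isometry $R$ of that plane onto the
plane of charges. The minimizers are exactly the solutions of
Eq.~(\ref{BPS}), for all such $R$ and all bubbles whose capacitances obey
Eq.~(\ref{cone}). They are BPS, with $M=\cM=Z_+$.
\end{quote}
In particular, no ground state exists when $\cM>Z_+$. Eq.~(\ref{cone}) says
that the charges are those of a supersymmetric web in which each pair of
branes is joined by a string of charge $c_{ab}R(v_a-v_b)$. For $n=1$ and
$\ell_{01}=v$ we recover $\cM=vg|p+q\tau|$, now as a bound on all six scalars
and all momenta. The ground states are the bubbles of capacitance $|\bQ_0|/v$,
and the round one is the solution of \cite{S1}.

For two stacks everything can be made explicit. Suppose that $v_0,v_1,v_2$
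form a triangle, with angle $\vartheta_a$ at $v_a$. Suppose also that the
three charges are nonzero, and let $\beta_a\in[0,\pi]$ be the angle between
the two charges other than $\bQ_a$. The star--triangle transformation of
circuit theory,
\begin{equation}\label{star}
c_{ab}=\frac{\kappa_a\kappa_b}{\kappa_0+\kappa_1+\kappa_2},
\end{equation}
is a bijection between positive triples. With
$y=\sum\kappa_av_a/\sum\kappa_a$, it turns Eq.~(\ref{cone}) into
\begin{equation}\label{junction}
\bQ_a=\kappa_aR(v_a-y),\qquad\kappa_a>0 .
\end{equation}
This is the equation for a three-string junction at an interior point $y$ of
the triangle. The side opposite $v_a$ subtends the angle $\beta_a$ at $y$, so
Eq.~(\ref{junction}) implies
\begin{equation}\label{wall}
\vartheta_a<\beta_a,\qquad a=0,1,2 .
\end{equation}

For the converse, minimize the convex function $\sum_a|\bQ_a||v_a-y|$. Its
minimum is at the vertex $v_a$ exactly when the pull of the other two strings
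does not exceed $|\bQ_a|$. By the law of cosines this means
$\vartheta_a\ge\beta_a$. If Eq.~(\ref{wall}) holds, the minimum is therefore
at a point where the three tensions balance. The tensions and the charges then
form congruent triangles, which is Eq.~(\ref{junction}).

Thus a quarter-BPS ground state exists precisely in the region (\ref{wall}),
where the junction of \cite{B} exists. Its mass is $\sum_a|\bQ_a||v_a-y|$. The
appendix shows that the bubbles can be taken to be two round spheres
throughout this region. Their radii and separation follow from
Eqs.~(\ref{star}) and (\ref{spheres}), with $\kappa_a=|\bQ_a|/|v_a-y|$.

Outside the region, suppose for definiteness that $\vartheta_0\ge\beta_0$. The
choice $f_0=0$, $f_b=\ell_{0b}\bQ_b/|\bQ_b|$ for $b=1,2$ is then allowed in
Eq.~(\ref{dual}). Comparing with Eq.~(\ref{primal}) for $\bs_{12}=0$ gives
\begin{equation}\label{beyond}
\cM=\ell_{01}|\bQ_1|+\ell_{02}|\bQ_2| ,
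\end{equation}
which is the mass of the two decay products. A contraction that preserves the
lengths of two vectors also preserves the angle between them. So no constant
$R$ reaches the value (\ref{beyond}) when $\vartheta_0>\beta_0$, and
$\cM>Z_+$ beyond the wall.

So far we have considered only absolute minima. We now return to the theory of
\cite{S1}, with one stack at the origin, $h=2\pi^2|\phi|^4/N$ and $|v_0|=v$,
and consider arbitrary time-independent solutions. The bubble $K_1$ may have
many components, each with its own dyonic charge. We take the solution to be a
configuration of finite energy that is smooth in $\Omega$, with all field
strengths $O(r^{-2})$, and we make two assumptions.

The first is that $\phi\cdot v_0>0$ in $\Omega$. This confines the brane to a
hemisphere of $S^5$, and it includes the fixed position assumed in \cite{S1}.
The second is that the matrix
\begin{equation}
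\Gamma=1+(\Sigma-EE^T)/h
\end{equation}
is positive definite in $\Omega$. This says that time translations are
timelike in the open-string metric, so that there is no ergoregion. It holds
automatically for purely electric and for purely magnetic solutions.

It helps to put the equations in a form that is symmetric under duality. For
time-independent fields the Lagrangian is ${\cal L}=h(1-L)$, with
$L^2=\det\Gamma+B^T\Gamma B/h$. The field conjugate to $B$ is
$H=-\pa{\cal L}/\pa B=\Gamma B/L$. Let $\bE=(E,H)$ and
\begin{equation}
G=1+(\Sigma-EE^T-HH^T)/h .
\end{equation}
Since $H^T\Gamma^{-1}H/h=1-\det\Gamma/L^2<1$, the matrix $G$ is positive
definite, and $d\equiv\sqrt{\det G}=\det\Gamma/L$. The Legendre transform of
the Lagrangian is then ${\cal L}+H\cdot B=h(1-d)$. In terms of
\begin{equation}
\mu=d\,G^{-1},\qquad\sigma=\tfrac12(\tr\mu-d)-1,
\end{equation}
the field equations are
\begin{equation}\label{eom}
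\nabla\times\bE=0,\qquad\bF=\mu\bE,\qquad\nabla\cdot\bF=0,\qquad
\nabla\cdot(\mu\nabla\phi^I)=\sigma\,\frac{\pa h}{\pa\phi^I}.
\end{equation}
The conserved spatial stress tensor of this Lagrangian is, up to sign,
$T=h(\mu-1)$, and the energy density is $\cH=\bF\cdot\bE+h(d-1)$. Taking the
trace of $h\mu(G-1)$ gives
\begin{equation}\label{trace}
\tr(\mu\Sigma)-\bF\cdot\bE=h(3d-\tr\mu)=2\tr T-6h\sigma .
\end{equation}
In particular $\tr(\mu\Sigma)+h\tr\mu\le3(\cH+h)$, so both terms on the left
are integrable near the bubbles.

The equations may degenerate on $\pa\Omega$, so we integrate by parts using a
cutoff $\zeta=\zeta_0(|\phi|/\epsilon)$. Here $\zeta_0$ is smooth and
nondecreasing, vanishes on $[0,1]$, and equals one on $[2,\infty)$. The
surface terms at infinity will all vanish because of the assumed falloff.

We first show that the brane does not move on $S^5$. Let $X>0$ be the
component of $\phi$ along $v_0$, let $Z$ be any orthogonal component, and put
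$\theta=\arctan(Z/X)$ and $w=X^2+Z^2$. By Eq.~(\ref{eom}), the current
$w\mu\nabla\theta=X\mu\nabla Z-Z\mu\nabla X$ is conserved. Multiply its
divergence by $\zeta^2\theta$, integrate, and use the Cauchy--Schwarz
inequality. Since $\theta$ is bounded, and $w\le4\epsilon^2$ where
$\nabla\zeta\neq0$, we find
\[
\int\zeta^2w\,\nabla\theta\cdot\mu\nabla\theta
\le4\int\theta^2w\,\nabla\zeta\cdot\mu\nabla\zeta
\le C\int_{|\phi|<2\epsilon}\tr(\mu\Sigma)\ \longrightarrow\ 0 .
\]
Hence $\theta=0$. From now on $\phi$ is a single positive field, and we write
$V=\mu\nabla\phi$.

Let $\lambda_1\ge\lambda_2\ge\lambda_3>0$ be the eigenvalues of $G$. There is
a direction orthogonal to both $E$ and $H$, and a plane orthogonal to
$\nabla\phi$. Therefore $\lambda_1\ge1\ge\lambda_2$. Applying the
arithmetic--geometric mean inequality to the two terms in the bracket gives
\begin{equation}\label{sigma}
\sigma+1=\frac d2\left[\frac1{\lambda_2}
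+\Big(\frac1{\lambda_1}+\frac1{\lambda_3}-1\Big)\right]
\ge\sqrt{1+(\lambda_1-1)(1-\lambda_3)}\ \ge1 .
\end{equation}
So $\sigma\ge0$ and $\nabla\cdot V\ge0$. If $\sigma=0$, the two terms are
equal, and either $\lambda_1=1$ or $\lambda_3=1$. In both cases
$\lambda_1=1$ and $\lambda_2=\lambda_3$. Next, $V$ is bounded, because
\[
|V|^2-|\bF|^2=h\tr\big(\mu(G-1)\mu\big)
=hd^2\sum_i\frac{\lambda_i-1}{\lambda_i^2}\le h\lambda_2\lambda_3\le h .
\]
Finally, positivity of $G$ means that, for every vector $\xi$,
\begin{equation}\label{spacelike}
|\bE\cdot\xi|^2\le(\xi\cdot\nabla\phi)^2+h|\xi|^2 .
\end{equation}

Eq.~(\ref{spacelike}) has two consequences. First, $\bE$ is bounded, and its
tangential components tend to zero at $\pa\Omega$. Every loop in $\Omega$ is
homologous to a sum of loops on $\pa\Omega$, so $\bE$ has no circulation.
Hence $\bE=\nabla\bA$ for a single-valued bounded doublet $\bA=O(1/r)$.
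Second, taking $\xi=V$ gives
\begin{equation}\label{flux}
|\bF\cdot\nabla\phi|\le V\cdot\nabla\phi+\sqrt h\,|V| .
\end{equation}

Let $\psi$ be a function and $\mathbf b$ a doublet, with
$|\mathbf b|\le\psi$. Suppose that they are bounded and $O(1/r)$, with
gradients that are bounded and $O(1/r^2)$. Integrate the divergence of
$\zeta(\psi V+\mathbf b\cdot\bF)$ over $\Omega$. The term
$\zeta\psi\nabla\cdot V$ is nonnegative. By Eq.~(\ref{flux}), the term
containing $\nabla\zeta$ is at least
$-\epsilon^{-1}\int\zeta_0'\psi\sqrt h|V|$. This is $O(\epsilon)$, because
$\sqrt h=O(\epsilon^2)$ where $\zeta_0'\ne0$. Therefore
\begin{equation}\label{test}
\int_\Omega\big(V\cdot\nabla\psi+\bF\cdot\nabla\mathbf b\big)\le0 .
\end{equation}
In the same way, integrate the divergence of $\zeta\,Tx$. The cutoff term is
$\epsilon^{-1}\int\zeta_0'h\,x\cdot(V-\nabla\phi)=O(\epsilon^3)$, and we
obtain the virial identity
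\begin{equation}\label{virial}
\int_\Omega\tr T=0 .
\end{equation}

We use Eq.~(\ref{test}) twice. First, for a unit doublet $\mathbf e$, let
$\psi$ be the positive part of $\phi-v+\mathbf e\cdot\bA$, and let
$\mathbf b=\psi\mathbf e$. The integrand is $\nabla\psi\cdot\mu\nabla\psi$, so
$\psi=0$. Since $\mathbf e$ is arbitrary,
\begin{equation}
|\bA|\le v-\phi .
\end{equation}
This allows the second choice, $\psi=v-\phi$ and $\mathbf b=\bA$. With
Eqs.~(\ref{trace}) and (\ref{virial}) it gives
\begin{equation}
0\ \ge\ \int_\Omega\big(\bF\cdot\bE-V\cdot\nabla\phi\big)=6\int_\Omega h\sigma .
\end{equation}
So $\sigma=0$ everywhere. As noted after Eq.~(\ref{sigma}), this forces
$\lambda_1=1$ and $\lambda_2=\lambda_3\le1$. But then
$\tr T=h(\lambda_2-1)\le0$, and Eq.~(\ref{virial}) gives $G=1$.

It follows that $\mu=1$, that $\phi$ and $\bA$ are harmonic, and that
$\pa_i\bA\cdot\pa_j\bA=\pa_i\phi\,\pa_j\phi$. Near a point where
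$\nabla\phi\ne0$, the last equation says that $\bA$ is a function of $\phi$
whose derivative has unit length. Since both are harmonic, this function is
linear. By analyticity, $\bF=\mathbf e\nabla\phi$ throughout $\Omega$ for a
constant unit doublet $\mathbf e$. This is Eq.~(\ref{BPS}), and we have the
third result.
\begin{quote}\em
{\rm(III)} In $AdS_5\times S^5$, every time-independent solution of finite
energy, with the regularity stated above, that has no ergoregion and satisfies
$\phi\cdot v_0>0$ is a half-BPS ground state.
\end{quote}
The charges of all the components of the bubble must then point in the same
direction. In this class there is no static equilibrium, even an unstable one,
of mutually nonlocal dyons, or of a soliton and an antisoliton.

Several ingredients of this analysis have precedents. The treatment of bubbles
as conductors of arbitrary shape, and the relation of Eq.~(\ref{BPS}) to
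string junctions, are due to \cite{GKMTZ}. Argyres and Narayan \cite{AN}
obtained walls of marginal stability from the positivity of a real symmetric
matrix of inverse distances and core sizes. That is the closest precursor of
Eq.~(\ref{cone}). Their solutions, and those for higher rank in \cite{N}, use
approximate boundary conditions that become accurate near a wall. Result (II)
is exact for the action (\ref{action}) at any distance from the walls, and it
is both necessary and sufficient. The string webs and their walls were found
in \cite{B,BK}, and corresponding nonabelian dyons in \cite{LY}.

The equality of Eqs.~(\ref{primal}) and (\ref{dual}) is the finite case of
Kantorovich--Rubinstein duality for vector measures \cite{C}. The replacement
of a web by pairwise connections is known for cables under tension
\cite{BMMS}. What (I) adds is that this quantity is the exact infimum of the
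brane energy.

Gibbons \cite{G} described Born--Infeld electrostatics in terms of maximal
spacelike hypersurfaces, and the matrix $G$ is a warped, dyonic version of
their induced metric. Uniqueness theorems for Born--Infeld fields in space
without boundaries appear in \cite{Ki}. They do not cover a scalar field with
a free boundary on the horizon. Result (III) extends the analogy with extremal
black holes that was proposed in \cite{S1} and studied through quasinormal
modes in \cite{Ku}. The freedom in the shape of a bubble is shared by magnetic
bags \cite{Bo}, which have recently been proved to arise as limits of smooth
$SU(2)$ monopoles \cite{SW}.

The results have some limitations. The classical brane quantizes only the
total flux through each bubble, so the internal charges $\bs_{ab}$ are real
numbers. With three or more stacks, agreement with webs of integer strings
should therefore be expected only at large charge. In particular, the
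non-planar states of \cite{BK} are not ground states of the classical action.
We have not determined whether the two assumptions in (III) can be dropped. Nor
have we classified the static solutions that are not minima when there are
several stacks.

In conclusion, the mass formula of \cite{S1} is the one-stack case of an exact
formula for the least energy of the probe in every charge sector. The ground
states are classified by the capacitances of their bubbles, and positivity of
the capacitances gives the walls of marginal stability. For a single stack, the
BPS bubbles are the only static solitons in a class that assumes neither
symmetry nor minimality.

\newpage
\centerline{\bf Appendix: Bubbles with prescribed capacitances}

We begin with two round spheres. For $\alpha,\xi_1,\xi_2>0$, take the radii to
be $\alpha/\sinh\xi_a$ and the distance between the centers to be
$\alpha(\coth\xi_1+\coth\xi_2)$. With $\xi=\xi_1+\xi_2$, the classical image
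series \cite{Sm} are
\begin{equation}\label{spheres}
\frac{c_{12}}{4\pi\alpha}=\sum_{k\ge1}\frac1{\sinh k\xi},\qquad
\frac{c_{0a}}{4\pi\alpha}=\sum_{k\ge0}
\left(\frac1{\sinh(\xi_a+k\xi)}-\frac1{\sinh(k+1)\xi}\right).
\end{equation}
At fixed $\xi$, the ratio $c_{01}/c_{02}$ decreases strictly from $\infty$ to
$0$ as $\xi_1$ goes from $0$ to $\xi$. Prescribing this ratio therefore makes
$\xi_1$ a continuous function of $\xi$.

One of the $\xi_a$ is at least $\xi/2$, and the other is at most $\xi/2$. The
second series is alternating with decreasing terms, so
\[
\frac{\min_ac_{0a}}{4\pi\alpha}\le\frac1{\sinh(\xi/2)},\qquad
\frac{\max_ac_{0a}}{4\pi\alpha}\ge\frac1{\sinh(\xi/2)}-\frac1{\sinh\xi}.
\]
Meanwhile, $c_{12}/4\pi\alpha$ behaves as $\xi^{-1}\log(1/\xi)$ for small
$\xi$ and as $2e^{-\xi}$ for large $\xi$. Along our curve, $c_{12}/c_{01}$
thus tends to $\infty$ at one end and to $0$ at the other, and it takes every
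positive value. The overall scale is set by $\alpha$. Hence two round spheres
realize every positive triple.

Now let $n$ be arbitrary, and let positive numbers $c_{ab}$ be given. For each
pair $a<b$ we make a block. The block $(0,b)$ is one ball of type $b$ with
unit capacitance. For $a\ge1$, the block $(a,b)$ consists of two balls, of
types $a$ and $b$, with mutual capacitance $1$ and with capacitances $\delta$
to infinity. Dilating a block by a factor $\lambda_{ab}$ multiplies its
capacitances by $\lambda_{ab}$. We let these factors range over the box
$|\lambda_{ab}-c_{ab}|\le\eta$, where $\eta<\min c_{ab}$.

Place the blocks at mutual distances at least $\Lambda$, and hold all balls of
type $a$ at the same potential $t_a$, with $t_0=0$. The sum of the potentials
of the separate blocks is harmonic, and it misses the boundary values by
$O(1/\Lambda)$. By the maximum principle it differs from the true potential by
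$O(1/\Lambda)$, and so do its fluxes. The capacitances of the assembly are
therefore $\lambda_{ab}+O(\delta)+O(1/\Lambda)$, uniformly on the box.

Next we connect the balls. Call the ball of radius $\Lambda/3$ around a block
its cell. For $\lambda=c$, join the balls of each type $a$ into a tree by
smooth arcs. Choose the arcs to be disjoint, to avoid the other balls, and to
enter only the cells of blocks that contain type $a$. Thicken them to tubes of
radius less than $\rho$ and round off the joints. Each $K_a$ is now a smooth
topological ball, and the exterior is connected. For other values of
$\lambda$, transport this arrangement by a smooth family of diffeomorphisms
that are the identity outside the cells and dilate each block by
$\lambda_{ab}/c_{ab}$.

Enlarging the conductors cannot decrease the minimal Dirichlet integral. For a
bound in the other direction, choose smooth logarithmic cutoffs
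$0\le\eta_a\le1$ that equal one within a distance $\rho$ of the arcs of type
$a$ and vanish beyond $\sqrt\rho$. They can be chosen with
$\int|\nabla\eta_a|^2=O(1/|\log\rho|)$, and we transport them along with the
tubes. If $U$ is the potential without tubes, then
\begin{equation}\label{wire}
U+\sum_a\eta_a(t_a-U)
\end{equation}
has the right boundary values with tubes. Its Dirichlet integral exceeds that
of $U$ by at most $o(1)$ as $\rho\to0$, uniformly on the box. The quadratic
form in Eq.~(\ref{cap}) determines the capacitances, so the tubes change them
by $o(1)$.

Let $C_{ab}(\lambda)$ be the resulting capacitances. They are continuous in
$\lambda$, because pulling back by the diffeomorphisms gives a Dirichlet
problem on a fixed domain with a continuously varying metric. Taking $\delta$
small, then $\Lambda$ large, and then $\rho$ small, we arrange that
$|C_{ab}(\lambda)-\lambda_{ab}|\le\eta$ on the whole box. The map
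$\lambda\mapsto c+\lambda-C(\lambda)$ then sends the box to itself. By
Brouwer's theorem it has a fixed point, and there $C(\lambda)=c$.

It remains to construct the field in Eq.~(\ref{trial}). In the cell of the
block $(a,b)$, take the harmonic function $\phi-v_0$ of that block alone, and
cut it off smoothly between the radii $\Lambda/6$ and $\Lambda/3$. The cutoff
costs $O(1/\Lambda)$. Set $\phi=v_0$ outside the cells, and apply
Eq.~(\ref{wire}) with $t_a=v_a$. Inside the cell of $(a,b)$, the field takes
values in a plane through $v_0$, $v_a$ and $v_b$. Outside the cells it locally
takes values on a line through $v_0$. So its gradient has rank at most two.
Its Dirichlet integral is at most $\sum_{a<b}c_{ab}\ell_{ab}^2+\epsilon/2$
when $\eta$, $\delta$, $1/\Lambda$ and $\rho$ are chosen small enough, in that
order.

Finally, multiply $\phi-v_0$ by $1-s\nu$, where $\nu$ is a smooth function
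that is positive in $\Omega$ and vanishes on $\pa\Omega$. This preserves the
boundary values and the rank condition. For each stack, the sets on which
$\phi$ equals its position are disjoint for different values of $s$. They
therefore have zero volume for all but countably many $s$. A small generic $s$
makes $h(\phi)>0$ almost everywhere and costs less than $\epsilon/2$, which
completes the construction.

\end{document}
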